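\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CB}{{\mathcal{B}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CG}{{\mathcal{G}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CQ}{{\mathcal{Q}}}
\newcommand{\CR}{{\mathcal{R}}}
\newcommand{\CU}{{\mathcal{U}}}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Ker}{\mathop{\mathsf{Ker}}\nolimits}
\newcommand{\supp}{\mathop{\mathsf{supp}}\nolimits}
\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\LGr}{{\mathsf{LGr}}}
\newcommand{\IGr}{{\mathsf{IGr}}}
\newcommand{\ad}{{\mathsf{ad}}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

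\title{On the derived category of $\IGr(3,7)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Fonarev's theorem that the bundles $\CU$, $\CO$, $\CU^*$, $\Lambda^2\CQ$
  and their twists form a full rectangular Lefschetz exceptional collection on $\IGr(3,7)$.
  Exceptionality is read off from one table of weights. Fullness is deduced from Koszul complexes,
  without blow-ups, mutations, or any previously known full exceptional collection.
\end{abstract}

\maketitle

\section{Introduction}

A full exceptional collection serves as a basis of the bounded derived category $D^b(X)$ of
coherent sheaves on a smooth projective variety $X$. The first examples were found by
A.~Beilinson on projective spaces (\cite{beilinson}) and by M.~Kapranov on Grassmannians and
quadrics (\cite{kapranov}). On varieties close to homogeneous ones, exceptionality of a given
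collection is usually a finite cohomology computation, and the real work is to prove fullness.

Odd isotropic Grassmannians $\IGr(k,2n+1)$, studied by I.~Mihai in~\cite{mihai}, are varieties
of this kind. For $k=3$, full exceptional collections were constructed by A.~Fonarev on
$\IGr(3,7)$ (\cite{fonarev}) and by W.~Cattani on $\IGr(3,9)$ (\cite{cattani}). More recently,
A.~Kuznetsov treated the subvariety of $\IGr(3,7)$ defined by a second skew-symmetric form
(\cite{kuznetsov-bi}). The purpose of this note is to simplify the proof of Fonarev's result.
We write $\CU$ and $\CQ$ for the tautological subbundle and quotient bundle, and put
$\CO(1)=\det\CU^*$.

\begin{theorem*}[Fonarev]
  The twenty vector bundles
  \begin{equation}\label{eq:ec}
    \begin{pmatrix*}[r]
      \Lambda^2\CQ & \Lambda^2\CQ(1) & \Lambda^2\CQ(2) & \Lambda^2\CQ(3) & \Lambda^2\CQ(4) \\
      \CU^* & \CU^*(1) & \CU^*(2) & \CU^*(3) & \CU^*(4) \\
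      \CO & \CO(1) & \CO(2) & \CO(3) & \CO(4) \\
      \CU & \CU(1) & \CU(2) & \CU(3) & \CU(4)
    \end{pmatrix*},
  \end{equation}
  read upwards in each column and starting from the left, form a full rectangular Lefschetz
  exceptional collection in $D^b(\IGr(3,7))$.
\end{theorem*}

The only earlier proof known to us is the one in~\cite{fonarev}. It blows up the locus $Z$ of
subspaces containing the kernel of the form, and views the result as a $\PP^3$-bundle over
$\LGr(3,6)$. Orlov's formulas for blow-ups and projective bundles, Samokhin's collection on
$\LGr(3,6)$ (\cite{samokhin}), and a mutation reduce the problem to generating $32$ bundles on
the blow-up. This takes ten steps, which involve sheaves on the exceptional divisor.

We argue on $\IGr(3,7)$ itself. Let $F$ be an object orthogonal to~\eqref{eq:ec}. The complement
of $Z$ is covered by copies of $\LGr(3,6)$, and a few Koszul complexes show that $F$ vanishes on
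each of them. The locus $Z$ then needs only a dimension count. Indeed, $\IGr(3,7)$ is covered by
copies of $\IGr(2,5)$, each meeting $Z$ in a $\PP^3$. The restriction of $F$ to such a copy is
orthogonal to four consecutive powers of $\CO(1)$ and has support of dimension at most three,
so it is zero.

Several ideas are borrowed. Restricting an orthogonal object to a covering family of zero loci
is Kuznetsov's method (\cite{kuznetsov}). It was applied to Lagrangian Grassmannians by
A.~Polishchuk and A.~Samokhin (\cite{ps}), and to another subvariety of $\Gr(3,7)$ by L.~Guseva
(\cite{guseva-cayley}). Lemma~\ref{lm:r} is a version of the symplectic bundle relations used
in~\cite{cattani}, see also~\cite{guseva,novikov}. Exceptionality is checked, as
in~\cite{fonarev}, by Serre duality, a Koszul resolution, and the Borel--Bott--Weil theorem,
but we need the latter only on $\Gr(3,7)$. Our contribution is the combination of the two
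covering families and the short computation that makes it work.

The base field $\kk$ is algebraically closed of characteristic zero. Section~2 contains the
general tools. Section~3 describes the subvarieties and exact sequences that we use.
The theorem is proved in Section~4, as Propositions~\ref{prop:exc} and~\ref{prop:full}.

\section{Preliminaries}

\subsection{Schur functors}
We write $\Sigma^\lambda$ for the Schur functor of a nonincreasing integer sequence $\lambda$,
so that $\Sigma^{(p,0,\ldots,0)}=S^p$. Twists are applied last: $\Lambda^p\CU(t)$ means
$(\Lambda^p\CU)\otimes\CO(t)$. All decompositions of tensor products below are instances of
Pieri's rule (see~\cite[Section~2.3]{weyman}).

A short exact sequence of vector bundles $0\to\CA\to\CB\to\CC\to0$ gives, for each $p\geq1$,
the standard exact Koszul complex
\begin{equation}\label{eq:koszul}
  0\to S^p\CA\to S^{p-1}\CA\otimes\CB\to\cdots\to\CA\otimes\Lambda^{p-1}\CB
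  \to\Lambda^p\CB\to\Lambda^p\CC\to0.
\end{equation}

\subsection{Borel--Bott--Weil theorem}
For strictly decreasing integer sequences $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3,b_4)$, define
bundles on $\Gr(3,7)$ by
\begin{equation*}
  \CU_a=\Sigma^{a-(6,5,4)}\CU^*,\qquad \CQ_b=\Sigma^{b-(3,2,1,0)}\CQ^*.
\end{equation*}
Then $\CU_a(t)\simeq\CU_{a+t}$ and $\CQ_b(-t)\simeq\CQ_{b+t}$, where $t$ is added to every entry.
The summands of $\CU_a\otimes\CU^*$ (respectively, $\CU_a\otimes\CU$) are obtained by raising
(respectively, lowering) one entry of $a$ by $1$ and discarding triples with a repeated entry.
We need only the vanishing part of the Borel--Bott--Weil theorem.

\begin{theorem}[{see~\cite[Section~4.1]{weyman}}]\label{thm:bbw}
  If $a$ and $b$ have an entry in common, then $H^\bullet(\Gr(3,7),\,\CU_a\otimes\CQ_b)=0$.
\end{theorem}

\subsection{Exceptional collections}
Let $M$ be a smooth projective variety with a very ample line bundle $\CO(1)$. Objects
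$E_1,\ldots,E_n$ of $D^b(M)$ form an \emph{exceptional collection} if $\Ext^\bullet(E_i,E_i)=\kk$
for all $i$ and $\Ext^\bullet(E_j,E_i)=0$ for $i<j$. The collection is \emph{rectangular Lefschetz}
if it consists of consecutive twists of one block, and \emph{full} if it generates $D^b(M)$ as a
triangulated category.

For $F\in D^b(M)$ put
\begin{equation*}
  F^\perp=\{G\in D^b(M)\mid \Ext^\bullet(F,G)=0\}.
\end{equation*}
This subcategory is closed under finite direct sums and direct summands. If it contains all terms
but one of a bounded exact sequence, it contains the remaining term. An exceptional collection
generates an admissible subcategory (\cite[Theorem~3.2]{bondal}), so it is full if and only if
$E_1,\ldots,E_n\in F^\perp$ implies $F=0$.

All restrictions are derived. The support $\supp F$ is the union of the supports of the cohomology
sheaves of $F$, and Nakayama's lemma gives $\supp(F|_Y)=Y\cap\supp F$. The next two lemmas are
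well known (compare~\cite{kuznetsov} and~\cite[Theorem~4]{orlov}).

\begin{lemma}\label{lm:restrict}
  Let $Y\subset M$ be the zero scheme of a section of a vector bundle $\CE$, and assume that $Y$
  is smooth of codimension equal to the rank of $\CE$. If $\CG$ is a vector bundle such that
  $\CG\otimes\Lambda^p\CE^*\in F^\perp$ for all $p\geq0$, then $\CG|_Y\in(F|_Y)^\perp$.
\end{lemma}
\begin{proof}
  The bundles $\Lambda^p\CE^*$ form the Koszul resolution of $\CO_Y$. Hence
  $\Ext^\bullet_Y(F|_Y,\CG|_Y)=\Ext^\bullet_M(F,\CG\otimes\CO_Y)=0$.
\end{proof}

\begin{lemma}\label{lm:support}
  If $\dim\supp F\leq d$ and $\CO(t)\in F^\perp$ for $d+1$ consecutive integers $t$, then $F=0$.
\end{lemma}
\begin{proof}
  Let $G$ be the derived dual of $F$, so that $\Ext^\bullet(F,\CO(t))=H^\bullet(M,G(t))$.
  Choose $d+1$ sections of $\CO(1)$ with no common zero on $\supp G=\supp F$. Their Koszul
  complex becomes zero in $D^b(M)$ after tensoring with $G(t)$. Thus, if
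  $G(t-d-1),\ldots,G(t-1)$ have no cohomology, neither has $G(t)$. By induction,
  $H^\bullet(M,G(t))=0$ for all large $t$. By Serre's theorems, for large $t$ the sheaves
  $\mathcal{H}^i(G)(t)$ are globally generated and $H^0(M,\mathcal{H}^i(G)(t))=H^i(M,G(t))$.
  Hence $G=0$.
\end{proof}

\section{Odd isotropic Grassmannians}

\subsection{Definition}
Let $V$ be a vector space with a skew-symmetric form $\omega$ whose kernel $K$ has dimension at
most one, and let $2k\leq\dim V$. The isotropic Grassmannian $\IGr(k,V)\subset\Gr(k,V)$ is the zero
scheme of $\omega$, viewed as a section of $\Lambda^2\CU^*$. It is a smooth variety of codimension
$\binom{k}{2}$ (see~\cite{mihai} for the odd case). If $\dim V=2k$, we denote it by $\LGr(k,V)$.

From now on $\dim V=7$, so $K$ is a line, and $X=\IGr(3,V)$. Then $\dim X=9$, and
$\omega_X\simeq\CO(-5)$ by adjunction. In the tautological sequence
\begin{equation}\label{eq:taut}
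  0\to\CU\to V\otimes\CO\to\CQ\to0
\end{equation}
the bundles $\CU$ and $\CQ$ have ranks $3$ and $4$, and
\begin{equation}\label{eq:wedge}
  \begin{array}{c|ccccc}
    p & 0 & 1 & 2 & 3 & 4\\ \hline
    \Lambda^p\CU & \CO & \CU & \CU^*(-1) & \CO(-1) & 0\\
    \Lambda^p\CQ^* & \CO & \CQ^* & \Lambda^2\CQ(-1) & \CQ(-1) & \CO(-1)
  \end{array}
\end{equation}
Put $\ad=\Sigma^{(1,0,-1)}\CU^*$. Then $\CU\otimes\CU^*\simeq\CO\oplus\ad$, and
\begin{equation}\label{eq:ad}
  \CU\otimes S^2\CU\simeq S^3\CU\oplus\ad(-1),\qquad
  \CU^*\otimes S^2\CU^*\simeq S^3\CU^*\oplus\ad(1).
\end{equation}

\subsection{Two families of subvarieties}\label{ssec:families}
Let $Z=\{U\in X\mid K\subset U\}$.

If $s\in V^*$ does not vanish on $K$, then $\omega$ is nondegenerate on $\Ker s$. The section of
$\CU^*$ defined by $s$ has zero scheme
\begin{equation*}
  L_s=\LGr(3,\Ker s)\subset X,
\end{equation*}
which is smooth of codimension $3$. The varieties $L_s$ cover $X\setminus Z$, since a subspace not
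containing $K$ lies in a hyperplane not containing $K$.

If $u\in V\setminus K$, then $u^\perp/\kk u$ has dimension $5$ and carries a form with
one-dimensional kernel. The section of $\CQ$ defined by $u$ has zero scheme
\begin{equation*}
  Y_u=\{U\in X\mid u\in U\}\simeq\IGr(2,u^\perp/\kk u),
\end{equation*}
which is smooth of codimension $4$. The varieties $Y_u$ cover all of $X$, and as sets
\begin{equation}\label{eq:p3}
  Y_u\cap Z=\{U\mid K\oplus\kk u\subset U\subset u^\perp\}\simeq\PP^3.
\end{equation}

\subsection{Exact sequences}
The complex~\eqref{eq:koszul} for the sequence~\eqref{eq:taut} and $p=2$, and its dual, are
\begin{gather}
  0\to S^2\CU\to V\otimes\CU\to\Lambda^2V\otimes\CO\to\Lambda^2\CQ\to0,\label{eq:s2}\\
  0\to\Lambda^2\CQ(-1)\to\Lambda^2V^*\otimes\CO\to V^*\otimes\CU^*\to S^2\CU^*\to0.\label{eq:s2d}
\end{gather}
Put $\CR=\CQ^*\oplus\CO$. Then $\Lambda^p\CR\simeq\Lambda^p\CQ^*\oplus\Lambda^{p-1}\CQ^*$, and the
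dual of~\eqref{eq:taut} gives an exact sequence
\begin{equation}\label{eq:r1}
  0\to\CR\to\CO^{\oplus8}\to\CU^*\to0.
\end{equation}
The form $\omega$ provides two more sequences.

\begin{lemma}\label{lm:r}
  On $X$ one has exact sequences
  \begin{gather}
    0\to S^2\CU\to\CU\otimes\CR\to\Lambda^2\CR\to\CO\to0,\label{eq:r2}\\
    0\to S^3\CU\to S^2\CU\otimes\CR\to\CU\otimes\Lambda^2\CR\to\Lambda^3\CR\to0.\label{eq:r3}
  \end{gather}
\end{lemma}
\begin{proof}
  Fix $s\in V^*$ not vanishing on $K$. As $\CU$ is isotropic, the formula
  $x\mapsto(\omega(x,-),s(x))$ defines a morphism $\CU\to\CR$. It is injective on every fiber,
  because $K\cap\Ker s=0$. Its cokernel $\CC$ is a bundle of rank $2$ with trivial determinant,
  so $\Lambda^2\CC\simeq\CO$ and $\Lambda^3\CC=0$. Apply~\eqref{eq:koszul} with $p=2$ and $p=3$.
\end{proof}

\section{Derived category of $\IGr(3,7)$}

\subsection{A vanishing lemma}

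\begin{lemma}\label{lm:vanishing}
  Let $0\leq t\leq4$, and let $\CG$ be one of the bundles
  \begin{enumerate}
    \item[(i)] $\CO$, $\CU$, $\Lambda^2\CU$, $S^2\CU$, $\ad$;
    \item[(ii)] $\Lambda^2\CQ^*$, $\CU\otimes\Lambda^2\CQ^*$, $\CU^*\otimes\Lambda^2\CQ^*$;
    \item[(iii)] $\Sigma^{(1,0,0,-1)}\CQ^*$, $\Sigma^{(1,1,-1,-1)}\CQ^*$.
  \end{enumerate}
  Then $H^\bullet(X,\CG(-t))=0$, with the single exception $H^\bullet(X,\CO)=\kk$.
\end{lemma}
\begin{proof}
  The Koszul resolution of $\CO_X$ on $\Gr(3,V)$ consists of the exterior powers of
  $\Lambda^2\CU\simeq\CU^*(-1)$:
  \begin{equation*}
    0\to\CO(-2)\to\CU(-1)\to\CU^*(-1)\to\CO\to\CO_X\to0.
  \end{equation*}
  The table lists the triples $a$ for which $\CU_a$ occurs in the tensor product of a bundle $\CE$
  with a term of this resolution. We abbreviate $(6,5,4)$ to $654$, and so on.
  \begin{equation*}
    \begin{array}{c|c|c|c|c}
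      \CE & \CE\otimes\CO & \CE\otimes\CU^*(-1) & \CE\otimes\CU(-1) & \CE(-2)\\ \hline
      \CO          & 654 & 643             & 542             & 432\\
      \CU          & 653 & 642,\ 543       & 541,\ 532       & 431\\
      \CU^*        & 754 & 743,\ 653       & 642,\ 543       & 532\\
      \Lambda^2\CU & 643 & 632,\ 542       & 531,\ 432       & 421\\
      S^2\CU       & 652 & 641,\ 542       & 540,\ 531       & 430\\
      \ad          & 753 & 742,\ 652,\ 643 & 641,\ 632,\ 542 & 531
    \end{array}
  \end{equation*}
  Write $\CG=\CE\otimes\CQ_b$. By Theorem~\ref{thm:bbw}, a triple in the row of $\CE$ contributes
  nothing to $H^\bullet(X,\CG(-t))$ if it meets $b+t$.

  (i) Here $b+t=\{t,\ldots,t+3\}$, and the row of $\CU^*$ is not used. In the other rows, every
  triple except $654$ has $a_1\geq4$, $a_3\leq3$, and $a_i-a_{i+1}\leq4$, so it meets $b+t$.
  The triple $654$ meets $b+t$ unless $t=0$, when it contributes $H^\bullet(\Gr(3,V),\CO)=\kk$.

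  (ii) Here $b+t$ is one of $4310$, $5421$, $6532$, $7643$, $8754$. Each of these contains two of
  the numbers $3,4,5$. So does every triple in the first three rows except $642$, and $642$ also
  meets all five sets.

  (iii) Here $b=(4,2,1,-1)$ or $b=(4,3,0,-1)$, and only the first row is used. All its triples
  contain $4$. The sets $b+t$ not containing $4$ are $5320$, $8653$, $6521$, and $7632$, and each
  of them meets each of $654$, $643$, $542$, $432$.
\end{proof}

\begin{proposition}\label{prop:exc}
  The collection~\eqref{eq:ec} is exceptional.
\end{proposition}
\begin{proof}
  Let $(E_1,E_2,E_3,E_4)=(\CU,\CO,\CU^*,\Lambda^2\CQ)$. We have
  \begin{gather*}
    \CU\otimes\CU\simeq\Lambda^2\CU\oplus S^2\CU,\qquad \CU\otimes\CU^*\simeq\CO\oplus\ad,\\
    \Lambda^2\CQ^*\otimes\Lambda^2\CQ\simeq
    \CO\oplus\Sigma^{(1,0,0,-1)}\CQ^*\oplus\Sigma^{(1,1,-1,-1)}\CQ^*.
  \end{gather*}
  So for $i\leq j$ the bundle $E_j^*\otimes E_i$ is a direct sum of bundles from
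  Lemma~\ref{lm:vanishing}, in which $\CO$ occurs once if $i=j$ and does not occur otherwise.
  Hence, for $i\leq j$ and $0\leq t\leq4$, the space $\Ext^\bullet(E_j(t),E_i)$ is $\kk$ if $i=j$
  and $t=0$, and is zero otherwise. For $i>j$ and $1\leq t\leq 4$ this space is Serre dual to
  $\Ext^\bullet(E_i(5-t),E_j)$, which we have just shown to vanish.
\end{proof}

\subsection{Fullness}
The following lemma is the fullness part of Samokhin's theorem (\cite{samokhin}). We include a
proof, since it follows quickly from the same tools.

\begin{lemma}\label{lm:lgr}
  Let $W$ be a $6$-dimensional symplectic space, and let $F\in D^b(\LGr(3,W))$.
  If $\CO(t),\CU(t)\in F^\perp$ for $1\leq t\leq4$, then $F=0$.
\end{lemma}
\begin{proof}
  Here $\CQ\simeq\CU^*$, so the tautological sequence and its complex~\eqref{eq:koszul} for $p=2$ are
  \begin{gather*}
    0\to\CU\to W\otimes\CO\to\CU^*\to0,\\
    0\to S^2\CU\to W\otimes\CU\to\Lambda^2W\otimes\CO\to\CU(1)\to0.
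  \end{gather*}
  The first gives $\CU^*(t)\in F^\perp$ for $1\leq t\leq 4$, hence $\Lambda^p\CU(t)\in F^\perp$ for
  all $p$ and $t=2,3,4$. The second then gives $\CU\otimes\CU(t)\in F^\perp$ for $t=2,3$.
  Tensoring the first with $\CU(2)$, we get $\CU\otimes\CU^*(2)\in F^\perp$. Thus
  $\CU(3)\otimes\Lambda^p\CU\in F^\perp$ for all $p$.

  Take any point $U\in\LGr(3,W)$ and linearly independent vectors $u,u'\in U$. The section of
  $\CQ\simeq\CU^*$ defined by $u$ has zero scheme $T=\LGr(2,u^\perp/\kk u)$, of codimension $3$.
  The tautological bundle $\CU'$ of $T$ satisfies $\CU'^*\simeq\CU'(1)$ and fits into exact sequences
  \begin{equation*}
    0\to\CO\to\CU|_T\to\CU'\to0,\qquad 0\to\CU'\to\CO^{\oplus4}\to\CU'(1)\to0.
  \end{equation*}
  By Lemma~\ref{lm:restrict}, the category $(F|_T)^\perp$ contains $\CO(2)$, $\CO(3)$, $\CO(4)$, and
  $\CU(3)|_T$. It therefore contains $\CU'(3)$ and $\CU'(4)$.

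  In the same way, $u'$ defines a section of $\CU'^*$ whose zero scheme is a line $\ell\subset T$
  through $U$, of codimension $2$. Lemma~\ref{lm:restrict} gives $\CO(3),\CO(4)\in(F|_\ell)^\perp$,
  so $F|_\ell=0$ by Lemma~\ref{lm:support}. Hence $U\notin\supp F$.
\end{proof}

\begin{proposition}\label{prop:full}
  The collection~\eqref{eq:ec} is full.
\end{proposition}
\begin{proof}
  Let $F\in D^b(X)$ be such that $\D=F^\perp$ contains the bundles~\eqref{eq:ec}.
  We must show that $F=0$.

  \smallskip
  \emph{Step 1.} The category $\D$ contains $\Lambda^p\CU(t)$, $\Lambda^p\CQ^*(t)$,
  $\Lambda^p\CR(t)$, and $S^2\CU(t)$ for all $p$ and $1\leq t\leq4$. It also contains $S^3\CU(2)$,
  $S^2\CU^*(3)$, and $S^3\CU^*(3)$.

  By~\eqref{eq:taut} and its dual, $\CQ(t),\CQ^*(t)\in\D$ for $0\leq t\leq4$. The claim about
  exterior powers now follows from~\eqref{eq:wedge}. Applying~\eqref{eq:koszul} to~\eqref{eq:taut}
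  and using induction on $p$, we see that $S^p\CU(t)\in\D$ whenever $\Lambda^q\CQ(t)\in\D$ for all
  $q\leq p$. Dually, $S^p\CU^*(t)\in\D$ whenever $\Lambda^q\CQ^*(t)\in\D$ for all $q\leq p$.
  As $\Lambda^3\CQ(2)\simeq\CQ^*(3)$, this covers all the listed symmetric powers.

  \smallskip
  \emph{Step 2.} The category $\D$ contains $\CU\otimes\CU(t)$ and $\CU\otimes\CU^*(t)$ for
  $1\leq t\leq4$.

  The first bundle is $S^2\CU(t)\oplus\Lambda^2\CU(t)$. By Step~1 and~\eqref{eq:r2} we have
  $\CU\otimes\CR(t)\in\D$. Tensoring~\eqref{eq:r1} with $\CU(t)$ gives the second bundle.

  \smallskip
  \emph{Step 3.} The category $\D$ contains $\CU\otimes\CU^*$.

  Step~2 gives $\ad(4)\in\D$. By Step~1 and~\eqref{eq:ad}, the category $\D$ then contains
  \begin{equation*}
    \CU^*\otimes\CU^*(3)\simeq S^2\CU^*(3)\oplus\CU(4),\qquad
    \CU^*\otimes S^2\CU^*(3)\simeq S^3\CU^*(3)\oplus\ad(4).
  \end{equation*}
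  In each line of the next table we tensor an exact sequence with a bundle. The last column shows
  one term of the result. All other terms are sums of copies of the bundles in the third column,
  which are already known to lie in $\D$.
  \begin{equation*}
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|c|l|l}
      \text{sequence} & \otimes & \text{known terms} & \text{new term}\\ \hline
      \eqref{eq:s2d} & \CU^*(3) & \CU^*(3),\ \CU^*\otimes\CU^*(3),\ \CU^*\otimes S^2\CU^*(3)
        & \CU^*\otimes\Lambda^2\CQ(2)\\
      \eqref{eq:s2} & \CU^*(2) & \CU\otimes\CU^*(2),\ \CU^*(2),\ \CU^*\otimes\Lambda^2\CQ(2)
        & S^2\CU\otimes\CU^*(2)\\
      \eqref{eq:r1} & S^2\CU(2) & S^2\CU(2),\ S^2\CU\otimes\CU^*(2)
        & S^2\CU\otimes\CR(2)\\
      \eqref{eq:r3} & \CO(2) & S^3\CU(2),\ S^2\CU\otimes\CR(2),\ \Lambda^3\CR(2)
        & \CU\otimes\Lambda^2\CR(2)
    \end{array}
  \end{equation*}
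  Thus $\D$ contains $\CU\otimes\Lambda^2\CR(2)$ and its direct summand
  $\CU\otimes\Lambda^2\CQ^*(2)\simeq\CU\otimes\Lambda^2\CQ(1)$. Since $\CU\otimes\CU(1)$ and $\CU(1)$
  lie in $\D$, tensoring~\eqref{eq:s2} with $\CU(1)$ shows that $\D$ contains
  $\CU\otimes S^2\CU(1)\simeq S^3\CU(1)\oplus\ad$. Hence $\CU\otimes\CU^*\simeq\CO\oplus\ad$ lies
  in~$\D$.

  \smallskip
  \emph{Step 4.} The object $F$ is supported on $Z$.

  For $p=0,1,2,3$ the bundle $\CU(t)\otimes\Lambda^p\CU$ is $\CU(t)$, $\CU\otimes\CU(t)$,
  $\CU\otimes\CU^*(t-1)$, and $\CU(t-1)$, respectively. By Steps~1--3, for $1\leq t\leq4$ these
  bundles and the bundles $\Lambda^p\CU(t)$ lie in $\D$. Apply Lemma~\ref{lm:restrict} to a
  subvariety $L_s$ from Section~\ref{ssec:families}. We get $\CO(t),\CU(t)\in(F|_{L_s})^\perp$ for
  $1\leq t\leq4$, so $F|_{L_s}=0$ by Lemma~\ref{lm:lgr}. The claim follows, as the $L_s$ cover
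  $X\setminus Z$.

  \smallskip
  \emph{Step 5.} The object $F$ is zero.

  Let $u\in V\setminus K$. By Step~1, $\Lambda^p\CQ^*(t)\in\D$ for all $p$ and $1\leq t\leq 4$, so
  Lemma~\ref{lm:restrict} gives $\CO(1),\ldots,\CO(4)\in(F|_{Y_u})^\perp$. By Step~4
  and~\eqref{eq:p3}, the support of $F|_{Y_u}$ has dimension at most $3$. Thus $F|_{Y_u}=0$ by
  Lemma~\ref{lm:support}. The $Y_u$ cover $X$, so $F=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beilinson}
A.~Beilinson.
Coherent sheaves on $\PP^n$ and problems of linear algebra.
\emph{Funct. Anal. Appl.}, 12:214--216, 1978.

\bibitem{bondal}
A.~Bondal.
Representations of associative algebras and coherent sheaves.
\emph{Math. USSR-Izv.}, 34:23--42, 1990.

\bibitem{cattani}
W.~Cattani.
On the derived category of $\IGr(3,9)$.
arXiv:2305.06867.

\bibitem{fonarev}
A.~Fonarev.
On the bounded derived category of $\IGr(3,7)$.
\emph{Transform. Groups}, 27:89--112, 2022. arXiv:1804.06946.

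\bibitem{guseva}
L.~Guseva.
On the derived category of $\IGr(3,8)$.
\emph{Sb. Math.}, 211(7), 2020. arXiv:1810.07777.

\bibitem{guseva-cayley}
L.~Guseva.
On the derived category of the Cayley Grassmannian.
arXiv:2206.14525.

\bibitem{kapranov}
M.~Kapranov.
On the derived categories of coherent sheaves on some homogeneous spaces.
\emph{Invent. Math.}, 92:479--508, 1988.

\bibitem{kuznetsov}
A.~Kuznetsov.
Exceptional collections for Grassmannians of isotropic lines.
\emph{Proc. Lond. Math. Soc.}, 97:155--182, 2008.

\bibitem{kuznetsov-bi}
A.~Kuznetsov.
The odd biisotropic symplectic Grassmannian $\mathsf{S}_2\Gr(3,7)$.
arXiv:2611.07079.

\bibitem{mihai}
I.~A. Mihai.
Odd symplectic flag manifolds.
\emph{Transform. Groups}, 12:573--599, 2007.

\bibitem{novikov}
A.~Novikov.
Secondary staircase complexes on isotropic Grassmannians.
\emph{Sb. Math.}, 216(7):948--964, 2025.

\bibitem{orlov}
D.~Orlov.
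Remarks on generators and dimensions of triangulated categories.
\emph{Mosc. Math. J.}, 9(1), 2009.

\bibitem{ps}
A.~Polishchuk and A.~Samokhin.
Full exceptional collections on the Lagrangian Grassmannians $LG(4,8)$ and $LG(5,10)$.
\emph{J. Geom. Phys.}, 61:1996--2014, 2011.

\bibitem{samokhin}
A.~Samokhin.
The derived category of coherent sheaves on $LG_3^{\mathbf{C}}$.
\emph{Russian Math. Surveys}, 56:592--594, 2001.

\bibitem{weyman}
J.~Weyman.
\emph{Cohomology of Vector Bundles and Syzygies}.
Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
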